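\documentclass[12pt,leqno,oneside,letterpaper]{amsart}
\usepackage[text={6.5truein,9truein},left=1truein,top=1truein]{geometry}
\usepackage{amssymb,amsmath,enumerate}

\theoremstyle{definition}
\newtheorem{para}{}[section]
\newtheorem{remark}[para]{Remark}
\newtheorem{definition}[para]{Definition}
\newtheorem{definitions}[para]{Definitions}
\theoremstyle{plain}
\newtheorem{theorem}[para]{Theorem}
\newtheorem{maintheorem}[para]{Main Theorem}
\newtheorem{lemma}[para]{Lemma}
\newtheorem{proposition}[para]{Proposition}
\newtheorem{corollary}[para]{Corollary}
\newtheorem{claim}[equation]{}
\numberwithin{equation}{para}

\newcommand\HH{{\bf H}^3}
\newcommand\ZZ{{\bf Z}}
\newcommand\CC{{\bf C}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ir}{ir}

\title{Short loops and volume in hyperbolic $3$-manifolds with $k$-free fundamental group}
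\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a closed, orientable hyperbolic $3$-manifold with $k$-free fundamental group, $k\ge3$. Guzman, for $k=5$, and Guzman and Shalen, in general, found a point of $M$ at which the loops of length less than $\log(2k-1)$ generate a group of rank at most $k-3$. We show that the length can be increased for every $k$, and that at the original length the rank bound can be lowered to $k-3-\lfloor k/280\rfloor$. Both improvements come from a sharpening of the $\log(2k-1)$ Theorem. Our bounds hold for every subset of the short loops, and in that form a saving linear in $k$ is the most one can have: $280$ cannot be replaced by $35$. We also prove that $\vol M$ exceeds the volume of a hyperbolic ball of radius $\frac12\log(2k-1)$, which is asymptotic to $\pi k$. This raises the known lower bounds for $k=4$ and $k=5$ from $3.57$ and $3.77$ to $4.65$ and $7.05$.
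\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the short loops in a closed hyperbolic $3$-manifold whose fundamental group has no non-free subgroups of small rank, and what those loops say about the volume of the manifold.

Throughout, $M=\HH/\Gamma$ is a closed, orientable hyperbolic $3$-manifold. A group is \emph{$k$-free} if all of its subgroups of rank at most $k$ are free. Elements of a group are \emph{independent} if they form a basis of a free subgroup. Freeness is tied to geometry by the $\log(2k-1)$ Theorem \cite{CS1,ACCS,ACS1}: among $k$ independent elements of a discrete subgroup of ${\rm Isom}_+(\HH)$, at least one moves any given point a distance $\log(2k-1)$ or more.

Guzman \cite{Gu} conjectured that if $\Gamma$ is $k$-free, then at some point of $M$ all loops of length less than $\log(2k-1)$ lie in a subgroup of rank at most $k-3$. The cases $k=3,4$ were known from \cite{ACCS,ACS2,CS2}. She proved the case $k=5$, and reduced the others to a conjecture about joins of subgroups of a free group. The conjecture about joins fails in ranks five and higher \cite{Hu}, but Guzman and Shalen later obtained the geometric statement without it, and in a stronger form.

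\begin{theorem}[{\cite[Main Theorem 1.1]{GS1}}]\label{GS}
If $\pi_1(M)$ is $k$-free with $k\ge3$, there is a point $P\in M$ such that every set of elements of $\pi_1(M,P)$ represented by loops of length less than $\log(2k-1)$ generates a subgroup of rank at most $k-3$.
\end{theorem}

To our knowledge this is the best result of its kind. (A refinement of a different sort for $k=4$ appears in \cite{GS2}.) We improve both of the numbers in it. In Definition \ref{lambda} we define constants $\lambda_k$ by an explicit equation in one variable, and we prove the following.

\begin{theorem}\label{displacement}
Let $k\ge2$, and let $\gamma_1,\dots,\gamma_k$ be independent elements of a discrete subgroup of ${\rm Isom}_+(\HH)$. Then $\max_i d(P,\gamma_i\cdot P)\ge\lambda_k$ for every $P\in\HH$. Moreover $e^{\lambda_k}>2k-1$ for all $k\ge2$, and $e^{\lambda_k}>1.0036\,(2k-1)$ for all $k\ge279$.
\end{theorem}

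Thus the $\log(2k-1)$ Theorem is not sharp for any $k\ge2$, nor is it sharp asymptotically. Our main result is the following.

\begin{maintheorem}\label{main}
Suppose that $\pi_1(M)$ is $k$-free with $k\ge3$.
\begin{enumerate}[(1)]
\item There is a point $P\in M$ such that every set of elements of $\pi_1(M,P)$ represented by loops of length less than $\lambda_k$ generates a subgroup of rank at most $k-3$.
\item There is a point $P\in M$ such that every set of elements of $\pi_1(M,P)$ represented by loops of length less than $\log(2k-1)$ generates a subgroup of rank at most
\[k-3-\lfloor k/280\rfloor.\]
\item At every point $P\in M$, every such set generates a subgroup of rank at most $k-1-\lfloor k/280\rfloor$.
\end{enumerate}
\end{maintheorem}

Part (1) improves the length in Theorem \ref{GS} for every $k$, and part (2) improves the rank for $k\ge280$. By (3), once $k\ge560$ the conclusion of Theorem \ref{GS} holds at every point of $M$. The coefficient $1/280$ is small, but the next result shows that no large coefficient is possible.

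\begin{theorem}\label{sharp}
Let $\kappa<2\pi/(3+2\sqrt3)=0.9720\ldots$. For every sufficiently large $k$ there is a closed, orientable hyperbolic $3$-manifold $M$ with $k$-free fundamental group such that, at every point of $M$, at least $\kappa k$ independent elements are represented by loops of length less than $\log(2k-1)$. In particular, $280$ cannot be replaced by $35$ in Theorem \ref{main}(2).
\end{theorem}

So the best possible rank bound in Theorem \ref{GS} lies between $0.972\,k$ and $0.9965\,k$ for large $k$. Theorem \ref{sharp} concerns subsets of the short loops. It does not rule out a smaller bound for the least rank of a subgroup containing all of them, and we leave that question open.

Results of this type were sought as a means of bounding volume. The lower bounds known so far are $3.08$ for $k=3$ \cite{ACCS,ACS2}, and $3.57$ and $3.77$ for $k=4$ and $k=5$ \cite{GS2}. For large $k$, \cite[Theorem 7.6]{GS3} gives $\vol M>k/157.497$. In \cite{GS1}, Guzman and Shalen set the goal of a linear bound with a coefficient of order $1$. We reach that goal by comparing the rank of the short loops with the volume of a ball about their base point.

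\begin{theorem}\label{volume}
If $\pi_1(M)$ is $k$-free with $k\ge2$, then $\vol M$ is greater than the volume of a ball of radius $\frac12\log(2k-1)$ in $\HH$. That is,
\[\vol M>\pi\Bigl(k-\frac12-\frac1{4k-2}-\log(2k-1)\Bigr).\]
\end{theorem}

This improves the known bounds for every $k\ge4$, though not for $k\le3$.

Section \ref{prelim} introduces the visual measure of the Dirichlet domain of a subgroup, and shows that it drops by a definite amount whenever a free generator is adjoined. Theorem \ref{displacement} is proved in Section \ref{mosaic}. Equality in the $\log(2k-1)$ Theorem would require $2k$ round caps to tile the sphere, and we measure how far they are from doing so. Sections \ref{groups} and \ref{rank} prove the Main Theorem, Section \ref{hexagons} proves Theorem \ref{sharp}, and Section \ref{vol} proves Theorem \ref{volume}.

Several ideas are borrowed. The decomposition of the sphere by the first letter of a word, and the estimate for a single generator, are those of Culler and Shalen \cite{CS1} and of \cite{ACCS}. Proposition \ref{moment} is L.~Fejes T\'oth's moment theorem \cite{FT}. Sections \ref{groups} and \ref{rank} are a shortened form of the tree argument of \cite{CS2,Gu,GS1}, with the length left as a parameter. Pairing frames by equidistribution, as in Section \ref{hexagons}, is in the spirit of Kahn and Markovic \cite{KM}.

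\section{Lemmas and Preliminaries}\label{prelim}

\begin{para}\label{visual}
For $P\in\HH$, let $\nu_P$ be the visual probability measure on the sphere at infinity $S_\infty$. For a Borel set $A$, the function $X\mapsto\nu_X(A)$ is harmonic, and $\nu_{\gamma\cdot P}(A)=\nu_P(\gamma^{-1}\cdot A)$ for every isometry $\gamma$. If $d(P,X)=\lambda>0$, and $r$ is the angle at $P$ between $X$ and $\zeta\in S_\infty$, then
\begin{equation}\label{kernel}
\frac{d\nu_X}{d\nu_P}(\zeta)=(\cosh\lambda-\sinh\lambda\cos r)^{-2}=\lim_{Y\to\zeta}e^{2d(Y,P)-2d(Y,X)}.
\end{equation}
Put $q=e^\lambda$. The cap of angular radius $r$ about the direction of $X$ has $\nu_P$-measure $a=\sin^2(r/2)$. By integration, its complement has $\nu_X$-measure
\[\psi_q(a)=\frac{1-a}{1+(q^2-1)a}.\]
The density (\ref{kernel}) decreases with $r$, so $\nu_X(A)\le1-\psi_q(\nu_P(A))$ for every Borel set $A$. We also record the identity
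\begin{equation}\label{identity}
a+\psi_q(a)-\frac2{1+q}=\frac{(q-1)\,((q+1)a-1)^2}{(q+1)\,(1+(q^2-1)a)}\ \ge\ 0 .
\end{equation}
\end{para}

\begin{definition}\label{admissible}
A subgroup of ${\rm Isom}_+(\HH)$ is \emph{admissible} if it is discrete and torsion-free and its limit set has measure zero.
\end{definition}

A geometrically finite group of infinite covolume has a limit set of measure zero \cite{Ah}. By the Tameness Theorem \cite{Ag1,CG} and the Covering Theorem \cite{Ca}, a finitely generated subgroup of $\Gamma$ is either geometrically finite or virtually a closed surface group. Hence every finitely generated free subgroup of $\Gamma$ is admissible.

\begin{definitions}
Fix $P\in\HH$. For an admissible group $H$, set
\[D(H)=\Bigl\{\zeta\in S_\infty:\frac{d\nu_{h\cdot P}}{d\nu_P}(\zeta)<1\text{ for all }h\in H-\{1\}\Bigr\},\qquad \omega(H)=\nu_P(D(H)).\]
Note that $\omega(\{1\})=1$, and that $H\le H'$ implies $\omega(H)\ge\omega(H')$.
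\end{definitions}

\begin{lemma}\label{dirichlet}
Let $H$ be admissible.
\begin{enumerate}[(1)]
\item The $H$-translates of $D(H)$ are disjoint and cover almost all of $S_\infty$. In particular $\omega(H)>0$.
\item If the $H$-translates of a Borel set $E$ are disjoint, then $\nu_P(E)\le\omega(H)$.
\item If $Y$ lies on the ray from $P$ to a point of $D(H)$, then $d(Y,P)<d(Y,h\cdot P)$ for all $h\in H-\{1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $D=D(H)$. The set $h\cdot D$ consists of those $\zeta$ for which $h\cdot P$ is the unique point of the orbit $H\cdot P$ horospherically closest to $\zeta$. If $\zeta$ is not a limit point, each horoball at $\zeta$ contains only finitely many orbit points, so a closest one exists. Ties occur only on countably many circles. This proves (1).

For (2), use that $\nu_{h^{-1}\cdot P}\le\nu_P$ on $D$:
\[\nu_P(E)=\sum_h\nu_P(E\cap h\cdot D)=\sum_h\nu_{h^{-1}\cdot P}(h^{-1}\cdot E\cap D)\le\sum_h\nu_P(h^{-1}\cdot E\cap D)\le\nu_P(D).\]
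For (3), the function $d(Y,h\cdot P)-d(Y,P)$ is non-increasing along the ray, and by (\ref{kernel}) its limit is positive.
\end{proof}

The next lemma drives the volume estimate. It places no condition on the displacements of the elements of $H$, so it can be applied repeatedly along a chain of subgroups.

\begin{lemma}\label{drop}
Suppose that $H'$ is admissible and is the free product $H*\la\gamma\ra$, with $\gamma\ne1$. Then
\[\omega(H)\ge\omega(H')+\frac2{1+e^{d(P,\gamma\cdot P)}}.\]
\end{lemma}

\begin{proof}
Let $W^+$ and $W^-$ be the sets of elements of $H'$ whose normal form begins with a positive and a negative power of $\gamma$, respectively. Put $A^\pm=W^\pm\cdot D(H')$. Since $\gamma(H'-W^-)=W^+$, we have $\gamma\cdot(S_\infty-A^-)=A^+$ up to a null set. With $q=e^{d(P,\gamma\cdot P)}$, it follows from \ref{visual} that
\[\nu_P(A^-)=1-\nu_{\gamma\cdot P}(A^+)\ge\psi_q(\nu_P(A^+)).\]
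By (\ref{identity}), $\nu_P(A^+)+\nu_P(A^-)\ge2/(1+q)$.

The set $\{1\}\cup W^+\cup W^-$ contains exactly one element of each coset $Hw$. Hence the disjoint union $D(H')\cup A^+\cup A^-$ has disjoint $H$-translates, and Lemma \ref{dirichlet}(2) finishes the proof.
\end{proof}

\section{Spherical mosaics and Displacement Arguments}\label{mosaic}

\begin{para}
Fix $k\ge2$, and put
\[n=2k,\qquad \alpha=\frac\pi6\cdot\frac n{n-2}.\]
Use polar coordinates $(r,\theta)$ about a point $O$ of the unit sphere. A great circle at distance $h\in(0,\pi/2]$ from $O$, whose nearest point has $\theta=0$, is given by $r=r_h(\theta)$, where
\[\cot r_h(\theta)=\cot h\,\cos\theta .\]
Define $h_0$ by $\cos h_0=1/(2\sin\alpha)$, and let
\[T=\{(r,\theta):0\le\theta\le\alpha,\ r\le r_{h_0}(\theta)\}.\]
This is a triangle with angles $\alpha$, $\pi/2$ and $\pi/3$. Its hypotenuse has length $R=r_{h_0}(\alpha)<\pi/2$, and its area is $\alpha-\pi/6=4\pi/(12(n-2))$.

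Write $a(\theta)=\sin^2(r_{h_0}(\theta)/2)$, and let ${\bf E}$ denote the mean over $\theta\in[0,\alpha]$. The area of $T$ equals $2\alpha\,{\bf E}[a]$, so ${\bf E}[a]=1/n$.
\end{para}

\begin{definition}\label{lambda}
As $q$ increases from $1$ to $\infty$, the mean ${\bf E}[\psi_q(a)]$ decreases strictly from $1-1/n$ to $0$. We define $\lambda_k=\log q$, where $q$ is the unique solution of
\[{\bf E}[\psi_q(a)]=1/n .\]
\end{definition}

Numerical integration gives $e^{\lambda_k}\approx3.026,\ 5.029,\ 7.035,\ 9.042$ for $k=2,3,4,5$. These decimals are not used in any proof.

The following is Fejes T\'oth's theorem \cite[Chapter V]{FT}. We include a proof in order to make clear that no assumption on the position of the points is needed.

\begin{proposition}\label{moment}
Let $g$ be continuous and strictly decreasing on $[0,\pi]$. Given $n$ distinct points of the unit sphere, let $\delta(\zeta)$ be the distance from $\zeta$ to the nearest of them. Then
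\[\int_{S^2}g(\delta)\,dA\le12(n-2)\int_Tg(r)\,dA.\]
\end{proposition}

\begin{proof}
For $0\le h<R$, the cap $\{r\le R\}$ cuts a chord from a great circle at distance $h$ from $O$. Its half-length $\sigma$ satisfies $\cos h\cos\sigma=\cos R$. With $s$ denoting arclength from the midpoint of the chord, so that $\cos r=\cos h\cos s$, put
\[\bar g(h)=\frac1{\sin\sigma}\int_0^\sigma g(r)\cos s\,ds .\]
The substitution $\sin s=\tau\sin\sigma$ gives $\bar g(h)=\int_0^1g(r)\,d\tau$, where $\cos^2r=(1-\tau^2)\cos^2h+\tau^2\cos^2R$. Thus $\bar g$ is strictly decreasing. Set $\mu=\bar g(h_0)$, so that $\mu>g(R)$, and define
\[F(r)=\int_0^r(g(t)-\mu)\sin t\,dt,\qquad \Psi(r)=F(r)-F(R).\]
The function $\Psi$ first increases and then decreases. So there is an $r_1\in[0,R)$ such that $\Psi$ is positive on $(r_1,R)$ and negative on $[0,r_1)\cup(R,\pi]$.

Let $B(h)$ be the integral of $\mu-g$ over the segment of the cap lying beyond the chord. In polar coordinates, $B(h)$ is the integral of $\Psi(r_h(\theta))$ over $\{\theta:r_h(\theta)\le R\}$. In the longitude and latitude coordinates $(h,s)$ the area element is $\cos s\,ds\,dh$, which gives $B'(h)=2\sin\sigma\,(\bar g(h)-\mu)$. Hence $B$ takes its maximum at $h_0$, and $B(h_0)>0$. We claim:

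\begin{claim}\label{side}
If $0<h\le\pi/2$ and $I$ is an interval of length at most $\pi$, then $\int_I\Psi(r_h(\theta))\,d\theta\le B(h_0)$.
\end{claim}

Discard the part of $I$ on which $r_h>R$, where the integrand is negative. We may then assume that $h<R$, and what remains is an interval $J$. If $h\ge r_1$, the integral is at most $B(h)$.

If $h<r_1$, then on $\{r_h\le R\}$ the integrand is negative on a central interval and positive on two outer intervals. If $J$ meets both outer intervals, the integral is again at most $B(h)$. Otherwise it is at most the integral over one outer interval, which is
\[\int_{r_1}^R\Psi(r)\,\frac{\tan h\,\csc^2r}{\sqrt{1-\tan^2h\,\cot^2r}}\,dr .\]
This expression increases with $h$, and at $h=r_1$ it equals $B(r_1)/2$. This proves \ref{side}.

Now divide the sphere into the Voronoi cells of the $n$ points. The cells are convex, and by Euler's formula they have at most $6(n-2)$ sides in all, each edge being counted twice. If a cell has radial function $r(\theta)$ about its center, the integral of $g-\mu$ over it is
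\[\int_0^{2\pi}F(r(\theta))\,d\theta=2\pi F(R)+\int_0^{2\pi}\Psi(r(\theta))\,d\theta.\]
Applying \ref{side} to each side and summing, we get
\[\int_{S^2}g(\delta)\,dA-4\pi\mu\le2\pi nF(R)+6(n-2)B(h_0).\]
On the other hand, $\int_T(g-\mu)\,dA=\alpha F(R)+B(h_0)/2$. Multiplying this by $12(n-2)$ shows that the right side above equals $12(n-2)\int_Tg\,dA-4\pi\mu$.
\end{proof}

\begin{lemma}\label{estimate}
We have $e^{\lambda_k}>2k-1$ for $k\ge2$, and $e^{\lambda_k}>1.0036\,(2k-1)$ for $k\ge279$.
\end{lemma}

\begin{proof}
The function $\psi_{n-1}$ is strictly convex and $a(\theta)$ is not constant. Hence ${\bf E}[\psi_{n-1}(a)]>\psi_{n-1}(1/n)=1/n$, which is the first assertion.

Now let $n\ge558$, $q=1.0036(n-1)$ and $Z=1+(q^2-1)a$. We must show that ${\bf E}[\psi_q(a)]>1/n$. Since $\psi_q(a)=(q^2/Z-1)/(q^2-1)$, this is equivalent to
\[{\bf E}[Z]\,{\bf E}[1/Z]>({\bf E}[Z]/q)^2.\]
We have ${\bf E}[Z]/q=(q+(n-1)/q)/n<1.0036$, and $1.0036^2<1.007213$. So it suffices to prove
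\begin{equation}\label{target}
{\bf E}[Z]\,{\bf E}[1/Z]-1>0.007213 .
\end{equation}

Differentiating the equation for $r_{h_0}$ gives $(\log a)'=2(1-a)(1-2a)\tan\theta$. Thus $a$ is increasing and $a(\alpha)/a(0)\le\sec^2\alpha<1.34$. As ${\bf E}[a]=1/n$, we get $1/(1.34n)\le a\le1.34/n$. Since $q\ge n+1$, we also have $Z\ge n/1.34$. Therefore
\[(\log Z)'=(1-1/Z)(\log a)'\ge2\,(1-5.36/n)\tan\theta .\]
Write $\theta=ct$, with $c=n/(n-2)$ and $0\le t\le\pi/6$. We have $\tan ct\ge c\tan t$ and $c^2(1-5.36/n)\ge(1+4/n)(1-5.36/n)>0.9974$. Hence
\begin{equation}\label{compare}
\frac d{dt}\log Z(ct)\ge0.9974\,\frac d{dt}\log\sec^2t .
\end{equation}

The left side of (\ref{target}) is the mean of $\cosh(\log Z(ct)-\log Z(ct'))-1$ over $t,t'\in[0,\pi/6]$. The same mean for $\sec^2t$ in place of $Z(ct)$ is
\[\Bigl(\frac6\pi\int_0^{\pi/6}\sec^2t\,dt\Bigr)\Bigl(\frac6\pi\int_0^{\pi/6}\cos^2t\,dt\Bigr)-1=\frac{\sqrt3}\pi+\frac9{2\pi^2}-1>0.007274 .\]
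The function $(\cosh x-1)/x^3$ decreases on $(0,1]$, and $\log\sec^2t$ varies by $\log(4/3)<1$. So by (\ref{compare}), the left side of (\ref{target}) is at least $0.9974^3\cdot0.007274>0.007217$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{displacement}]
In view of Lemma \ref{estimate}, only the displacement bound remains. Let $H=\la\gamma_1,\dots,\gamma_k\ra$. By the Density Theorem \cite{NS,Oh}, a finitely generated Kleinian group is an algebraic limit of isomorphic geometrically finite groups. The inequality to be proved passes to limits, so we may assume that $H$ is admissible. (In the rest of the paper $H$ lies in $\Gamma$, and is already admissible.)

Let $\lambda=\max_id(P,\gamma_i\cdot P)$ and $q=e^\lambda$. For each of the $n$ letters $s=\gamma_i^{\pm1}$, let $A_s$ be the union of the sets $w\cdot D(H)$ over all reduced words $w$ beginning with $s$. The $A_s$ are disjoint, and $s\cdot(S_\infty-A_{s^{-1}})=A_s$ up to a null set. Hence
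\[\sum_s\nu_{s\cdot P}(A_s)=\sum_s\bigl(1-\nu_P(A_{s^{-1}})\bigr)\ge n-1 .\]

By the maximum principle, there is a point $X_s$ at distance exactly $\lambda$ from $P$ with $\nu_{X_s}(A_s)\ge\nu_{s\cdot P}(A_s)$. Identify $S_\infty$ with the unit sphere at $P$, and choose $n$ distinct points on it which include the directions of all the $X_s$. Let $g(r)=(\cosh\lambda-\sinh\lambda\cos r)^{-2}$. By (\ref{kernel}), each $\nu_{X_s}$ has density at most $g(\delta)$ with respect to $\nu_P$. Since the $A_s$ are disjoint, Proposition \ref{moment} gives
\[n-1\le\sum_s\nu_{X_s}(A_s)\le\frac1{4\pi}\int_{S^2}g(\delta)\,dA\le\frac{3(n-2)}\pi\int_Tg\,dA=n\bigl(1-{\bf E}[\psi_q(a)]\bigr).\]
The last equality uses $\int_0^rg(t)\sin t\,dt=2\bigl(1-\psi_q(\sin^2(r/2))\bigr)$. Thus ${\bf E}[\psi_q(a)]\le1/n$, which means that $\lambda\ge\lambda_k$.
\end{proof}

\section{Group-Theoretic Preliminaries}\label{groups}

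In this section $\Gamma$ may be any $m$-free group. The lemmas are forms of facts used in \cite{CS2} and \cite{GS1}.

\begin{lemma}\label{adjoin}
Let $A\le\Gamma$ have rank $r<m$, and let $\gamma\in\Gamma$. Then either $\rank\la A,\gamma\ra\le r$, or $\gamma\ne1$ and $\la A,\gamma\ra=A*\la\gamma\ra$.
\end{lemma}

\begin{proof}
If $\la A,\gamma\ra$ has rank $r+1$, then it is free. The natural surjection $A*\ZZ\to\la A,\gamma\ra$ is then a map between free groups of the same finite rank, and so is an isomorphism.
\end{proof}

\begin{definition}
Following \cite{GS1}, the \emph{internal rank} $\ir(S)$ of a finite set $S\subset\Gamma$ is the largest rank of a subgroup generated by a subset of $S$.
\end{definition}

\begin{lemma}\label{independent}
If $r\le m$ and $\ir(S)\ge r$, then $S$ contains $r$ independent elements.
\end{lemma}

\begin{proof}
Adjoining one element raises rank by at most one, so some subset of $S$ generates a group of rank exactly $r$. This group is free. The subset contains $r$ elements which are linearly independent in its abelianization. They generate a free group of rank $r$, and so are a basis of it.
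\end{proof}

\begin{lemma}\label{absorb}
Suppose that $\ir(S)=r<m$, and that $A\le\Gamma$ has rank at most $r$ and contains $r$ independent elements of $S$. Then $\rank\la A,S\ra\le r$.
\end{lemma}

\begin{proof}
Adjoin the elements of $S$ one at a time. If adjoining $s$ raised the rank to $r+1$, then by Lemma \ref{adjoin} the element $s$ and the given $r$ elements would be independent. This contradicts $\ir(S)=r$.
\end{proof}

\section{Theorem and general bound on the rank}\label{rank}

We return to $M=\HH/\Gamma$. For $P\in\HH$ and $\lambda>0$, put
\[S_\lambda(P)=\{\gamma\in\Gamma-\{1\}:d(P,\gamma\cdot P)<\lambda\}.\]
This finite set corresponds to the non-trivial classes of loops of length less than $\lambda$ based at the image of $P$ in $M$. The following proposition is the topological part of the proof in \cite{GS1}, stated for an arbitrary length.

\begin{proposition}\label{tree}
Suppose that $\Gamma$ is $m$-free with $m\ge3$, and that $\ir(S_\lambda(P))\le m-1$ for all $P\in\HH$. Then $\ir(S_\lambda(P))\le m-3$ for some $P\in\HH$.
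\end{proposition}

\begin{proof}
Assume instead that $\ir(S_\lambda(P))\ge m-2$ for all $P$. For $\mu<\lambda$ the sets $\{P:\ir(S_\mu(P))\ge m-2\}$ are open and $\Gamma$-invariant, and they increase to $\HH$. Since $M$ is compact, we may fix $\mu<\lambda$ with $\ir(S_\mu(P))\ge m-2$ for all $P$.

Define $\bar S_\mu(P)$ like $S_\mu(P)$, but with a non-strict inequality, and put
\[U_{m-1}=\{P:\ir(S_\lambda(P))=m-1\},\qquad U_{m-2}=\{P:\ir(\bar S_\mu(P))\le m-2\}.\]
For $P'$ near $P$ we have $S_\lambda(P)\subset S_\lambda(P')$ and $\bar S_\mu(P')\subset\bar S_\mu(P)$, so both sets are open. They are $\Gamma$-invariant, and they cover $\HH$ because $\bar S_\mu(P)\subset S_\lambda(P)$. We claim:

\begin{claim}\label{stabilizer}
For $r\in\{m-2,m-1\}$, the stabilizer in $\Gamma$ of a component $W$ of $U_r$ is locally free.
\end{claim}

Write $S(P)$ for $S_\lambda(P)$ if $r=m-1$, and for $S_\mu(P)$ if $r=m-2$. Then $\ir(S(P))=r\ge1$ for all $P\in W$. Call a subgroup of $\Gamma$ \emph{small} if its rank is at most $r$; small subgroups are free.

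If $P'\in W$ is near $P\in W$, then $S(P)\subset S(P')$, so by Lemma \ref{independent} these two sets have $r$ independent elements in common. By Lemma \ref{absorb}, any small subgroup containing one of the two sets lies in a small subgroup containing both. Since $W$ is connected, the same is true for any two points $P,P'\in W$.

Fix $P\in W$. Let $A$ be a small subgroup containing $S(P)$, and let $\gamma$ stabilize $W$. We may enlarge $A$, keeping it small, so that it also contains $S(\gamma\cdot P)=\gamma S(P)\gamma^{-1}$. Then $A\cap\gamma A\gamma^{-1}\ne\{1\}$, so $\la A,\gamma\ra$ is small by Lemma \ref{adjoin}. Starting from $A=\la S(P)\ra$ and repeating this step, we can put any finite subset of the stabilizer into a small subgroup. This proves \ref{stabilizer}.

Form the bipartite graph with a vertex for each component of $U_{m-2}$, a vertex for each component of $U_{m-1}$, and an edge for each component of $U_{m-2}\cap U_{m-1}$. Since $\HH$ is connected and simply connected, this graph is a tree. The group $\Gamma$ acts on it without inversions, and by \ref{stabilizer} all vertex and edge stabilizers are locally free. A locally free group has no homology in degrees $\ge2$, so the Mayer--Vietoris sequence of the action gives $H_3(\Gamma;\ZZ)=0$. But $H_3(\Gamma;\ZZ)=H_3(M;\ZZ)=\ZZ$, a contradiction.
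\end{proof}

The next statement contains the Main Theorem \ref{main}.

\begin{theorem}\label{main again}
Suppose that $\Gamma$ is $k$-free and that $3\le m\le k$. Then $\ir(S_{\lambda_m}(P))\le m-1$ for all $P\in\HH$, and $\ir(S_{\lambda_m}(P))\le m-3$ for some $P\in\HH$.
\end{theorem}

\begin{proof}
The group $\Gamma$ is $m$-free. If $\ir(S_{\lambda_m}(P))\ge m$, Lemma \ref{independent} provides $m$ independent elements which move $P$ less than $\lambda_m$, contrary to Theorem \ref{displacement}. The second assertion now follows from Proposition \ref{tree}.
\end{proof}

\begin{proof}[Proof of the Main Theorem \ref{main}]
Part (1) is the case $m=k$ of Theorem \ref{main again}. For (2) and (3), take $m=k-\lfloor k/280\rfloor$; it is enough to check that $\lambda_m\ge\log(2k-1)$. If $k<280$, then $m=k$ and this is the first part of Lemma \ref{estimate}. If $k\ge280$, then $m\ge279$, and the second part gives
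\[e^{\lambda_m}>1.0036\,(2k-1-k/140)>2k-1.\qedhere\]
\end{proof}

\begin{remark}
In the notation of \cite{Gu}, we have shown that $r_M(\lambda_k)\le k-3$ and that $r_M(\log(2k-1))\le k-3-\lfloor k/280\rfloor$.
\end{remark}

\section{Hexagons and the sharpness of the bound}\label{hexagons}

In this section we prove Theorem \ref{sharp}. We first construct a free normal subgroup of a cocompact lattice which lies in $k$-free lattices for all $k$. We then find many short independent elements in it by playing ping-pong on a hexagonal pattern.

\begin{para}
Every closed hyperbolic $3$-manifold has a finite cover which fibers over the circle, and its group has a finite-index subgroup mapping onto the free group $F_2$ \cite{Ag2}. So we may fix a torsion-free cocompact lattice $\Gamma_0$ in $G={\rm PSL}_2(\CC)$ such that $\HH/\Gamma_0$ fibers and $\Gamma_0$ maps onto $F_2$. Let $N$ be the kernel of
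\[\Gamma_0\to H_1(\Gamma_0;\ZZ)/{\rm torsion}\cong\ZZ^b .\]
Since $b\ge2$, the group $N$ has infinite index in the fiber group, and is therefore free.
\end{para}

\begin{lemma}\label{kfree}
For every $k$, some $k$-free subgroup of finite index in $\Gamma_0$ contains $N$.
\end{lemma}

\begin{proof}
For a prime $p$, let $\Gamma_p$ be the preimage of $p\ZZ^b$. The image of $\Gamma_p$ in $F_2$ has finite index at least $p^2$, so $b_1(\Gamma_p)>p^2$. Thus for $p^2\ge k$, every subgroup $A\le\Gamma_p$ of rank at most $k$ has infinite index.

A compact core of $\HH/A$ is then irreducible and has non-empty boundary, of total genus at most $b_1(A)\le k$. If $A$ is not free, compressing this boundary as far as possible produces a closed surface subgroup of $A$ of genus at most $k$.

The group $\Gamma_0$ has only finitely many conjugacy classes of closed surface subgroups of each genus \cite[Corollary 8.8.6]{Th}. None of them lies in the free group $N$, so each has non-zero image in $\ZZ^b$. For large $p$, therefore, none of genus at most $k$ lies in $\Gamma_p$.
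\end{proof}

\begin{para}\label{pattern}
Use the upper half-space model, with $o=(0,1)\in\CC\times(0,\infty)$, and write $u_z(\zeta)=\zeta+z$. Fix $\eta>\cos(\pi/12)$ and $\epsilon>0$. Let $\Lambda\subset\CC$ be the lattice generated by $2\eta$ and $2\eta e^{i\pi/3}$. Its open Voronoi cell about $0$ is a regular hexagon $Q$ of area $2\sqrt3\,\eta^2$. If $\bar\theta$ is the distance from $\theta$ to $\frac\pi3\ZZ$, the boundary of $Q$ in direction $\theta$ lies at distance $\eta/\cos\bar\theta$ from $0$.

The involution $w(\zeta)=e^{i\pi/6}/\zeta$ fixes $o$ and changes $\bar\theta$ to $\pi/6-\bar\theta$. Since
\[\cos\bar\theta\,\cos(\pi/6-\bar\theta)\le\cos^2(\pi/12)<\eta^2,\]
it maps the compact set $S_\infty-Q$ into $Q$. Fix an open neighborhood $\mathcal W$ of $w$ in $G$ such that every $w'\in\mathcal W$ has this property and satisfies $d(o,w'\cdot o)<\epsilon$.
\end{para}

Let $X=N\backslash G$, with Haar measure. The deck group $\Delta=\Gamma_0/N$ acts on the left of $X$, and $G$ acts on the right. We use the theorem of Oh and Pan \cite{OP} that the horospherical group $U=\{u_z:z\in\CC\}$ acts ergodically, with respect to Haar measure, on the frame bundle of a $\ZZ^b$-cover of a closed hyperbolic $3$-manifold. Thus $U$ is ergodic on $X$.

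\begin{lemma}\label{ergodic}
The group $\{u_z:z\in\Lambda\}$ acts ergodically on $X$.
\end{lemma}

\begin{proof}
If not, there is a bounded function which is invariant under this group but not under $U$. One of its Fourier coefficients over $\CC/\Lambda$ is a non-zero bounded function $\phi$ with $\phi(xu_z)=\chi(z)\phi(x)$, for a non-trivial character $\chi$ of $\CC$. By the ergodicity of $U$, the modulus $|\phi|$ is constant, and $\phi(\delta x)=c(\delta)\phi(x)$ for a unitary character $c$ of $\Delta$.

The functions that transform under $\Delta$ by $c$ and are square-integrable over the compact space $\Gamma_0\backslash G$ form a unitary representation of $G$, which contains $\phi$. As $\chi\ne1$, the vector $\phi$ is orthogonal to the $G$-invariant vectors. By the Howe--Moore theorem \cite{HM}, its matrix coefficient therefore vanishes at infinity. But this coefficient has constant non-zero modulus along $U$.
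\end{proof}

\begin{definitions}
For a positive integer $L$, put $\Lambda_L=\{2\eta(j+j'e^{i\pi/3}):j,j'=0,\dots,L-1\}$ and $Q_L=\bigcup_{z\in\Lambda_L}(z+Q)$. Call $g\in G$ \emph{good} if $\Lambda_L$ contains at least $(1-\epsilon)L^2/2$ disjoint pairs $(z,z')$, for each of which there is a $\gamma\in N$ with
\begin{equation}\label{pair}
g^{-1}\gamma g=u_z\,w'\,u_{z'}^{-1}\qquad\text{for some }w'\in\mathcal W .
\end{equation}
Such a $\gamma$ maps the complement of the hexagon $g\cdot(z'+Q)$ into the hexagon $g\cdot(z+Q)$. Since $N$ is normal, the good elements define an open subset of $\Gamma_0\backslash G$. We normalize the measure of $\Gamma_0\backslash G$ to be $1$.
\end{definitions}

\begin{lemma}\label{good}
For some $L$, the good subset of $\Gamma_0\backslash G$ has measure greater than $1-\epsilon$.
\end{lemma}

\begin{proof}
Right multiplication by $w$ is a free involution of the compact space $\Gamma_0\backslash G$, because $\Gamma_0$ is torsion-free. So there are relatively compact Borel sets $C_1,\dots,C_l\subset X$ such that the sets $\delta C_i$ and $\delta C_iw$, for $\delta\in\Delta$, partition $X$. We take them so small that $x'\in x\mathcal W$ whenever $x\in C_i$ and $x'\in C_iw$.

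Let $x=Ng$. If $xu_z\in\delta C_i$ and $xu_{z'}\in\delta C_iw$, then (\ref{pair}) holds for some $\gamma\in N$. Pair off as many points of $\Lambda_L$ as possible in this way. With $f_i=1_{C_i}-1_{C_iw}$, the number of points left over is
\[\sum_i\sum_{\delta\in\Delta}\Bigl|\sum_{z\in\Lambda_L}f_i(\delta^{-1}xu_z)\Bigr| .\]
The integral of this number over $\Gamma_0\backslash G$ is $\sum_i\|\sum_{z\in\Lambda_L}f_i(\,\cdot\,u_z)\|_{L^1(X)}$.

Each $f_i$ has integral zero. By Lemma \ref{ergodic} and the Hahn--Banach theorem, it is therefore an $L^1$-limit of finite sums of functions $f-f(\,\cdot\,u_z)$, with $f\in L^1(X)$ and $z\in\Lambda$. It follows that the integral above is $o(L^2)$, and Markov's inequality gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Fix $L$ as in Lemma \ref{good}, and fix a point $P=g_0\cdot o$. Let $K$ be the stabilizer of $o$, and let $a_r(\zeta)=e^{-r}\zeta$, where $r$ is defined by $2r+4\epsilon=\log(2k-1)$. We take $k$, and hence $r$, to be large.

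For $\rho\in K$, the set $\rho a_r\cdot Q_L$ has $\nu_o$-measure at most $2\sqrt3\,\eta^2L^2/(\pi e^{2r})$. As $r\to\infty$, these sets are arbitrarily small and nearly undistorted copies of a shape whose translates tile the plane. Cut the sphere into nearly flat pieces and pack each piece separately. For large $r$ this gives a finite set $\mathcal F\subset K$ such that the sets $\rho a_r\cdot Q_L$, for $\rho\in\mathcal F$, are disjoint and have total measure at least $1-\epsilon$. Thus
\[|\mathcal F|\ge(1-\epsilon)\,\frac{\pi e^{2r}}{2\sqrt3\,\eta^2L^2}.\]

The translated orbits $\Gamma_0g_0Ka_r$ become equidistributed in $\Gamma_0\backslash G$ as $r\to\infty$ \cite{EM}. The good set is open, so for large $r$ the element $g_0\rho a_r$ is good for a set of $\rho\in K$ of measure greater than $1-\epsilon$. By averaging over $K$, we may replace $\mathcal F$ by a left translate for which at least $(1-\epsilon)|\mathcal F|$ of the elements $g=g_0\rho a_r$, $\rho\in\mathcal F$, are good.

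Collect the elements $\gamma\in N$ that (\ref{pair}) provides for all these $g$. The hexagons involved are pairwise disjoint, so the elements are independent by the ping-pong lemma. Their number is at least
\begin{equation}\label{count}
(1-\epsilon)^3\,\frac{\pi e^{2r}}{4\sqrt3\,\eta^2}=(1-\epsilon)^3e^{-4\epsilon}\,\frac{\pi\,(2k-1)}{4\sqrt3\,\eta^2}.
\end{equation}

Since $g^{-1}\cdot P=(0,e^r)$, we have $d(P,gu_z\cdot o)=r+o(1)$ for $z\in\Lambda_L$. By (\ref{pair}), $\gamma gu_{z'}\cdot o=gu_zw'\cdot o$, which is within $\epsilon$ of $gu_z\cdot o$. So the triangle inequality gives $d(P,\gamma\cdot P)<2r+2\epsilon$ for large $r$. Hence each $\gamma$ moves every point within $\epsilon$ of $P$ a distance less than $\log(2k-1)$.

Finitely many $\Gamma_0$-orbits of balls of radius $\epsilon$ cover $\HH$, and $N$ is normal in $\Gamma_0$. So for all large $k$, every point of $\HH$ is moved less than $\log(2k-1)$ by each member of some independent subset of $N$ whose size is at least (\ref{count}). Now
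\[\frac\pi{2\sqrt3\cos^2(\pi/12)}=\frac{2\pi}{3+2\sqrt3}>\kappa .\]
Therefore, if $\eta$ is close enough to $\cos(\pi/12)$ and $\epsilon$ is small enough, (\ref{count}) exceeds $\kappa k$ for all large $k$. Take $M$ to be the quotient of $\HH$ by the group given by Lemma \ref{kfree}. The last assertion of the theorem holds because $1-1/35<0.972$.
\end{proof}

\section{Volume and Theorem for the cases $k=4$ and $k=5$}\label{vol}

Let $V(\ell)=\pi(\sinh\ell-\ell)$, the volume of a ball of radius $\ell/2$ in $\HH$. We prove a local form of Theorem \ref{volume}, which is a further bound on the rank of the short loops at an arbitrary point.

\begin{theorem}\label{local}
Suppose that $\Gamma$ is $k$-free, and let $1\le j\le k$. If the loops of length at most $2r$ based at a point of $M$ generate a subgroup of rank at least $j$, then the metric ball of radius $r$ about that point has volume greater than $V(\log(2j-1))$.
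\end{theorem}

\begin{proof}
Let $P\in\HH$ be a lift of the point. List the non-trivial elements of $\Gamma$ that move $P$ a distance at most $2r$ as $\gamma_1,\gamma_2,\dots$, in order of non-decreasing displacement. Put $H_0=\{1\}$ and $H_i=\la\gamma_1,\dots,\gamma_i\ra$.

The rank of $H_i$ may fall as $i$ increases, but it rises by at most one at each step. So for $l=1,\dots,j$ there is a least index $i_l$ with $\rank H_{i_l}=l$, and $i_1<\dots<i_j$. For $i\le i_j$ the group $H_i$ has rank at most $k$, and is therefore free and admissible. Put
\[A_l=H_{i_l-1},\qquad \ell_l=d(P,\gamma_{i_l}\cdot P),\qquad x_l=\frac2{1+e^{\ell_l}} .\]
Then $\rank A_l=l-1$, and $H_{i_l}=A_l*\la\gamma_{i_l}\ra$ by Lemma \ref{adjoin}. Lemma \ref{drop} gives $\omega(A_l)\ge\omega(H_{i_l})+x_l$. For $l<j$ we have $H_{i_l}\le A_{l+1}$, so $\omega(H_{i_l})\ge\omega(A_{l+1})$. Since $\omega(H_{i_j})>0$, downward induction yields
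\begin{equation}\label{tail}
\omega(A_l)>x_l+x_{l+1}+\dots+x_j .
\end{equation}
In particular $x_1+\dots+x_j<1$.

Let $\mathcal D$ be the set of $Y\in\HH$ with $d(Y,P)<d(Y,\gamma\cdot P)$ for all $\gamma\in\Gamma-\{1\}$. This set projects injectively to $M$. We claim:

\begin{claim}\label{rays}
If $Y$ lies on a ray from $P$ to a point of $D(A_l)$, and $d(P,Y)<\ell_l/2$, then $Y\in\mathcal D$.
\end{claim}

For $\gamma\in A_l-\{1\}$ the required inequality is Lemma \ref{dirichlet}(3). If $\gamma\notin A_l$, then $d(P,\gamma\cdot P)\ge\ell_l$ by the ordering of the list, and so $d(Y,\gamma\cdot P)>\ell_l/2>d(Y,P)$. This proves \ref{rays}.

Thus every sphere about $P$ of radius less than $\ell_l/2$ has at least the fraction $\omega(A_l)$ of its area in $\mathcal D$. Put $\ell_0=0$, and recall that $\ell_j\le2r$. By (\ref{tail}), the ball of radius $r$ in $M$ has volume at least
\[\sum_{l=1}^j\bigl(V(\ell_l)-V(\ell_{l-1})\bigr)(x_l+\dots+x_j)=\sum_{l=1}^jx_lV(\ell_l)=\sum_{l=1}^j\Phi(x_l),\]
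where
\[\Phi(x)=x\,V\Bigl(\log\frac{2-x}x\Bigr)=\pi\Bigl(\frac{2(1-x)}{2-x}-x\log\frac{2-x}x\Bigr).\]
A computation gives
\[\Phi''(x)=\frac{8\pi(1-x)}{x(2-x)^3}.\]
So $\Phi$ is convex on $(0,1]$. It is positive on $(0,1)$ and vanishes at $1$, and hence is strictly decreasing. The mean of the $x_l$ is less than $1/j$, so Jensen's inequality gives
\[\sum_{l=1}^j\Phi(x_l)>j\,\Phi(1/j)=V(\log(2j-1)).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{volume}]
The group $\Gamma$ is finitely generated and not free, so its rank exceeds $k$. Apply Theorem \ref{local} with $j=k$, and with $r$ so large that the loops of length at most $2r$ generate $\Gamma$.
\end{proof}

We close with the two cases treated in \cite{CS2} and \cite{Gu}.

\begin{corollary}
Let $M$ be a closed, orientable hyperbolic $3$-manifold.
\begin{enumerate}[(i)]
\item If $\pi_1(M)$ is $4$-free, then at some point of $M$ the loops of length less than $\lambda_4$ generate a cyclic or trivial group, where $\lambda_4>\log7$. Furthermore, $\vol M>\pi(24/7-\log7)>4.65$.
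\item If $\pi_1(M)$ is $5$-free, then at some point of $M$ every set of loops of length less than $\lambda_5$ generates a group of rank at most $2$, where $\lambda_5>\log9$. Furthermore, $\vol M>\pi(40/9-\log9)>7.05$.
\end{enumerate}
\end{corollary}

\begin{proof}
These are the cases $k=4$ and $k=5$ of Theorem \ref{main}(1), Lemma \ref{estimate} and Theorem \ref{volume}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ag1} I. Agol, Tameness of hyperbolic 3-manifolds, arXiv:math/0405568.

\bibitem{Ag2} I. Agol, The virtual Haken conjecture (with an appendix by I. Agol, D. Groves and J. Manning), \emph{Doc. Math.} 18 (2013).

\bibitem{ACS1} I. Agol, M. Culler and P. B. Shalen, Dehn surgery, homology and hyperbolic volume, \emph{Algebr. Geom. Topol.} 6 (2006).

\bibitem{ACS2} I. Agol, M. Culler and P. B. Shalen, Singular surfaces, mod 2 homology, and hyperbolic volume, I, \emph{Trans. Amer. Math. Soc.} 362 (2010).

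\bibitem{Ah} L. V. Ahlfors, Fundamental polyhedrons and limit point sets of Kleinian groups, \emph{Proc. Nat. Acad. Sci. U.S.A.} 55 (1966).

\bibitem{ACCS} J. W. Anderson, R. D. Canary, M. Culler and P. B. Shalen, Free Kleinian groups and volumes of hyperbolic 3-manifolds, \emph{J. Differential Geom.} 43 (1996).

\bibitem{CG} D. Calegari and D. Gabai, Shrinkwrapping and the taming of hyperbolic 3-manifolds, \emph{J. Amer. Math. Soc.} 19 (2006).

\bibitem{Ca} R. D. Canary, A covering theorem for hyperbolic 3-manifolds and its applications, \emph{Topology} 35 (1996).

\bibitem{CS1} M. Culler and P. B. Shalen, Paradoxical decompositions, 2-generator Kleinian groups, and volumes of hyperbolic 3-manifolds, \emph{J. Amer. Math. Soc.} 5 (1992).

\bibitem{CS2} M. Culler and P. B. Shalen, Four-free groups and hyperbolic geometry, \emph{J. Topol.} 5 (2012).

\bibitem{EM} A. Eskin and C. McMullen, Mixing, counting, and equidistribution in Lie groups, \emph{Duke Math. J.} 71 (1993).

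\bibitem{FT} L. Fejes T\'oth, \emph{Lagerungen in der Ebene, auf der Kugel und im Raum}, Springer, 1953.

\bibitem{Gu} R. K. Guzman, Hyperbolic 3-manifolds with $k$-free fundamental group, arXiv:1201.5911.

\bibitem{GS1} R. K. Guzman and P. B. Shalen, The geometry of $k$-free hyperbolic 3-manifolds, arXiv:1802.08350.

\bibitem{GS2} R. K. Guzman and P. B. Shalen, Hyperbolic volume, mod 2 homology, and $k$-freeness, arXiv:2010.03676.

\bibitem{GS3} R. K. Guzman and P. B. Shalen, The ratio of homology rank to hyperbolic volume, II, arXiv:2207.00040.

\bibitem{HM} R. E. Howe and C. C. Moore, Asymptotic properties of unitary representations, \emph{J. Funct. Anal.} 32 (1979).

\bibitem{Hu} J. E. Hunt, The Hanna Neumann Conjecture and the rank of the join, preprint, 2015.

\bibitem{KM} J. Kahn and V. Markovic, Immersing almost geodesic surfaces in a closed hyperbolic three manifold, \emph{Ann. of Math.} 175 (2012).

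\bibitem{NS} H. Namazi and J. Souto, Non-realizability and ending laminations: proof of the density conjecture, \emph{Acta Math.} 209 (2012).

\bibitem{OP} H. Oh and W. Pan, Local mixing and invariant measures for horospherical subgroups on abelian covers, \emph{Int. Math. Res. Not.} 2019, no.~19, 6036--6088.

\bibitem{Oh} K. Ohshika, Realising end invariants by limits of minimally parabolic, geometrically finite groups, \emph{Geom. Topol.} 15 (2011).

\bibitem{Th} W. P. Thurston, \emph{The geometry and topology of three-manifolds}, Princeton lecture notes, 1979.

\end{thebibliography}

\end{document}
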